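\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\def\C{\mathbb C}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Sch{\mathscr S}
\def\Sob{\mathscr H}
\def\A{\mathcal A}
\def\E{\mathcal E}
\def\cl{\textup{cl}}
\def\pcl{\textup{(cl)}}
\def\sym{\boldsymbol{\sigma}}

\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[The Shubin calculus by finite propagation]{The Shubin calculus on asymptotically conic manifolds by finite propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Krainer's theorem that fully elliptic operators in the anisotropic Shubin calculus on an asymptotically conic manifold have parametrices in the calculus and are Fredholm in its Sobolev spaces. Up to a Schwartz kernel, each operator of the calculus has finite propagation in the logarithm of the radial variable, and for such operators adjoints and products are given by exact formulas.
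\end{abstract}

\maketitle


\section{Introduction}

\noindent
The global calculus of Shubin \cite{ShubinCalc,ShubinBook} is built around the harmonic oscillator $\Delta+|y|^2$ on $\R^d$. It gives position and frequency the same weight, so that ellipticity controls decay as well as smoothness: an elliptic operator can be inverted up to errors with Schwartz kernels. Unequal weights accommodate the anharmonic oscillators $\Delta^m+|y|^{2n}$, see \cite{CDR,NicolaRodino}.

Krainer \cite{Krainer} carried this theory over to manifolds $M$ with an end $[1,\infty)_x\times Z$; a different extension is due to Wunsch \cite{Wunsch}. On the end, Krainer's operators are Mellin operators with symbols
$$
a(x,\sigma,\tau)\big|_{\tau=x},
$$
where $a$ is a family of pseudodifferential operators on $Z$ that is holomorphic in the Mellin covariable $\sigma$ and has $\tau$ as a further covariable. His main theorem says that a fully elliptic operator has a parametrix in the calculus, that it is Fredholm in a scale of weighted Sobolev spaces, and that its Moore--Penrose inverse lies in the calculus. These are Theorems~\ref{Parametrix} and~\ref{Fredholm} below. We give a simpler proof of them, for the same operators and for all orders, weights and anisotropies. The algebra properties and the Sobolev spaces are established on the way.

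The difficulty lies in the substitution $\tau=x$. It makes the symbols unbounded in $x$, and products and adjoints involve symbols at two points $x$ and $x'$, hence at two values of $\tau$. In \cite{Krainer} this is handled by approximating with smoothing symbols, expanding in the Mellin calculus, and shifting contours to estimate each remainder and its adjoint in weighted Sobolev spaces. We cut off the kernel first. By holomorphy, the part where $|\log(x'/x)|\geq 1$ is a Schwartz kernel. On the remaining part $x'/x$ stays in a compact subset of $\R_+$, and
$$
a(x',\sigma,x')=a\bigl(x',\sigma,\tfrac{x'}{x}\tau\bigr)\big|_{\tau=x}.
$$
Bounded dilations of $\tau$ preserve the symbol class, so it no longer matters at which point $\tau$ is evaluated. Adjoints and products are then given by the formulas \eqref{AdjointFormula} and \eqref{ProductFormula}, which have no remainders.

A second simplification comes from the order of the arguments. We construct the Moore--Penrose inverse on Schwartz functions before introducing the Sobolev scale. It supplies the reductions of order that define the scale, for which \cite{Krainer} needs a second calculus with an additional parameter. The Fredholm theorem can then be read off.

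The definitions of the calculus and the theorems on $M$ are Krainer's, but no result of \cite{Krainer} is used. Our pseudodifferential input is the ordinary calculus and the calculus with parameters on the closed manifold $Z$. The tools have well-known sources. Lemma~\ref{Reduction} is the usual reduction of an amplitude to a symbol \cite{ShubinBook}, combined with the principle behind Schulze's kernel cut-off \cite{Schulze}, that compactly supported kernels have entire symbols. Dilated parameters occur in the composition of edge symbols by Gil, Schulze, and Seiler \cite{GSS}. Finite propagation is familiar from analysis on manifolds of bounded geometry \cite{ShubinBG}. It also underlies Hintz's general construction of calculi for scaled bounded geometry \cite{Hintz}, which includes a Fredholm theorem. For the scaling $x^{-\ell_1/\ell_3}$ his symbol estimates agree, up to a weight, with \eqref{FullSymbol} below; the joint homogeneity and the holomorphy required of a parametrix here are not part of that construction.

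We treat the model $\R_+\times Z$ only as far as the theorems on $M$ require. In particular we leave aside the variant in \cite{Krainer} with different weights on $\R_+$ and $Z$, which does not enter those theorems.


\section{Manifolds with conic ends and their operators}

\noindent
Let $M$ be the union of a compact manifold $M_0$ with boundary $Z$ and the end $[1,\infty)_x\times Z$, glued along $x=1$. Extend $x$ to a smooth positive function on $M$ that is less than $1$ in the interior of $M_0$, and put
$$
t=\log x.
$$
The conic metric $dx^2+x^2g_Z$ is conformal to the cylindrical metric $dt^2+g_Z$, and we work with the latter. Fix a positive density on $M$ that equals $dt\,dz$ for large $t$. It defines $L^2_b(M)$, and all kernels and adjoints refer to it. The Sobolev spaces of the cylindrical metric are denoted by $H^s_b$, both on $M$ and on $\R_+\times Z\cong\R_t\times Z$. The Fr\'echet space $\Sch(M)=\bigcap_{s,\alpha}x^\alpha H^s_b(M)$ has the seminorms
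\begin{equation}\label{Seminorms}
\|x^jDu\|_{L^2_b},
\end{equation}
where $j\in\N_0$ and $D$ is a product of vector fields that are independent of $t$ on the end.

A \emph{cut-off} is a smooth function $\theta(t)$ with values in $[0,1]$ that equals $1$ for large $t$ and is supported in the part of $\{t>0\}$ where the density is $dt\,dz$. We regard it as a function on $M$ and on $\R\times Z$.

Operators may act between sections of Hermitian bundles that are pulled back from $Z$ over the end. We omit the bundles from the notation; the proofs apply as written. The weights $\vec\ell=(\ell_1,\ell_1,\ell_3)\in\N^3$ are fixed throughout.

\subsubsection*{The oscillators}

Let $g$ be conic and $V=x^{2n}$ for large $x$. Write $x^{2m}(\Delta_g^m+V)$ in terms of $D_t$, derivatives along $Z$, and powers of $x$, and replace these by $\sigma$, $\zeta$, and powers of $\tau$. The leading part is
$$
(\sigma^2+|\zeta|^2)^m+\tau^{2(m+n)}.
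$$
It is homogeneous of degree $2m(m+n)$ if $(\zeta,\sigma)$ has weight $\ell_1=m+n$ and $\tau$ has weight $\ell_3=m$, and it vanishes only at the origin. This is the model for full ellipticity.

\subsection{Ordinary pseudodifferential operators}

On a manifold $X$, let $L^{\mu;\ell_1}(X)$ be the pseudodifferential operators of type $(1,0)$ and usual order $\mu/\ell_1$. Let $L^{\mu;\ell_1}_\cl(X)$ be the polyhomogeneous ones of step $1/\ell_1$, with principal symbol $\sym_\psi$. A subscript $\pcl$ means that a statement holds both with and without $\cl$; assertions about principal symbols refer to the classical case.

We use the following facts from \cite[Section~18.1]{Hormander}. Kernels are smooth off the diagonal. Properly supported operators are closed under products and adjoints, with the usual rules for orders and principal symbols. An elliptic element of $L^{\mu;\ell_1}_\cl(X)$ has a properly supported parametrix in $L^{-\mu;\ell_1}_\cl(X)$. An operator of usual order $m$ with compactly supported kernel maps $H^{s+m}$ to $H^s$, with norm bounded by finitely many seminorms of its symbol; it is compact on $L^2$ if $m<0$.


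\section{The calculus on the cylinder}

\subsection{Families of operators on {\boldmath $Z$}}

Put $w=1+(|\zeta|+|\sigma|)^{1/\ell_1}+\tau^{1/\ell_3}$. A family $a(\sigma,\tau)$ of operators on $Z$, with $\sigma\in\R$ and $\tau\geq0$, belongs to $L^{\mu;\vec\ell}(Z;\R\times\overline\R_+)$ if its kernel is smooth and Schwartz in $(\sigma,\tau)$ off the diagonal, and its local symbols satisfy
\begin{equation}\label{Estimates}
|\partial_z^\alpha\partial_{(\zeta,\sigma)}^\nu\partial_\tau^k a(z,\zeta,\sigma,\tau)|\leq C\,w^{\mu-\ell_1|\nu|-\ell_3k}.
\end{equation}
It is classical if the local symbols have asymptotic expansions in terms $a_{(\mu-j)}$, $j\in\N_0$, that are smooth for $(\zeta,\sigma,\tau)\neq0$ and homogeneous of degree $\mu-j$ under
$$
(\zeta,\sigma,\tau)\mapsto(\varrho^{\ell_1}\zeta,\varrho^{\ell_1}\sigma,\varrho^{\ell_3}\tau),\quad\varrho>0.
$$
The leading term is the principal symbol $\sym(a)$. It is determined by its values on the \emph{hemisphere bundle} $|\zeta|^{2\ell_3}+|\sigma|^{2\ell_3}+\tau^{2\ell_1}=1$, $\tau\geq0$.

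Let $\A^\mu_\pcl(\R^k)$ consist of the smooth functions on $\R^k$ with values in the Fr\'echet space $L^{\mu;\vec\ell}_\pcl(Z;\R\times\overline\R_+)$ that are bounded together with all their derivatives. We abbreviate $\A^\mu_\pcl(\R)$ to $\A^\mu_\pcl$. Three properties are immediate from the definition.

\begin{enumerate}[(Z1)]
\item The operator $\partial_\sigma$ lowers the order by $\ell_1$, and $\tau\partial_\tau$ preserves it. By Peetre's inequality, the shift $\sigma\mapsto\sigma+\xi$ increases each seminorm in $\A^\mu$ by at most a constant times a power of $\langle\xi\rangle$.
\item The dilation $a\mapsto a(\sigma,e^v\tau)$ preserves $\A^\mu_\pcl$. For bounded $v$ the result is bounded together with all $v$-derivatives, because $\partial_v$ acts as $\tau\partial_\tau$.
\item Given $K$, if $\mu$ is sufficiently negative then the kernel of $a\in\A^\mu$ is $O(\langle\sigma\rangle^{-K}\langle\tau\rangle^{-K})$ in $C^K(Z\times Z)$.
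\end{enumerate}
Two more are the standard calculus with parameters on a closed manifold \cite[\S9]{ShubinBook}; see also \cite{KrainerVolterra}.
\begin{enumerate}[(Z1)]
\setcounter{enumi}{3}
\item Pointwise products and adjoints are continuous maps $\A^{\mu}_\pcl\times\A^{\mu'}_\pcl\to\A^{\mu+\mu'}_\pcl$ and $\A^\mu_\pcl\to\A^\mu_\pcl$, and likewise over $\R^k$. Moreover $\sym(ab)=\sym(a)\sym(b)$ and $\sym(a^*)=\sym(a)^*$.
\item A smooth homogeneous function of degree $\mu$, all of whose derivatives are bounded on the hemisphere bundle uniformly in $t\in\R$, is the principal symbol of some $a\in\A^\mu_\cl$. If $\sym(a)=0$ then $a\in\A^{\mu-1}_\cl$. Given $a_j\in\A^{\mu-j}_\cl$, there is $a\in\A^\mu_\cl$ with $a-\sum_{j<N}a_j\in\A^{\mu-N}_\cl$ for all $N$.
\end{enumerate}
In \cite{ShubinBook} the parameter is not differentiated and expansions have step one. This does not affect the proofs. The estimates in $(z,\zeta)$ are those given there, with a parameter of size $|\sigma|+\tau^{\ell_1/\ell_3}$; derivatives in $(t,\sigma,\tau)$ are distributed by the Leibniz rule; and the terms of the usual expansions are homogeneous when the data are. Statement (Z5) is excision and Borel's construction in charts.

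A symbol $a\in\A^\mu_\pcl$ is \emph{holomorphic} if it extends to an entire function of $\sigma$ such that $a(t,\sigma+i\beta,\tau)$ is bounded in $\A^\mu_\pcl$ for $\beta$ in any compact interval. In the variable $x$, these symbols form the space $C^\infty_B(\R_+,M^{\mu;\vec\ell}_{O,\pcl}(Z;\overline\R_+))$ of \cite{Krainer}.

\subsection{Mellin operators and amplitudes}

For $a\in\A^\mu$ and $u\in C_c^\infty(\R\times Z)$ put
$$
\op(a)u(t)=\frac1{2\pi}\int e^{it\sigma}a(t,\sigma,e^t)\hat u(\sigma)\,d\sigma,
$$
where $\hat u$ is the Fourier transform in $t$. In the variable $x$ this is the Mellin quantization of the symbol with $\tau=x$. Krainer's model class $\Psi^{\mu;\vec\ell}_\pcl(\R_+\times Z)$ consists of the operators $\op(a)+G$ with $a\in\A^\mu_\pcl$ holomorphic and $G\in\Psi_G^{-\infty}(\R_+\times Z)$. The last condition means that
\begin{equation}\label{ModelResidual}
G,\,G^*:x^\alpha H^s_b(\R_+\times Z)\to x^{\alpha'}H^{s'}_b(\R_+\times Z)
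\end{equation}
are continuous for all $s,s'$ and all $\alpha'\leq\alpha$. We compute in a smaller class.

\begin{definition}
An \emph{amplitude} of order $\mu$ is a function $c(t,t',\sigma,\tau)\in\A^\mu_\pcl(\R^2)$ that vanishes for $|t-t'|\geq r$, for some \emph{radius} $r$. It defines the operator
$$
\Op(c)u(t)=\frac1{2\pi}\iint e^{i(t-t')\sigma}c(t,t',\sigma,e^t)u(t')\,dt'\,d\sigma.
$$
The set of these operators is $\E^\mu_\pcl$. We write $\sym(c)$ for the principal symbol of $c|_{t'=t}$.
\end{definition}

The value $\Op(c)u(t)$ depends only on the restriction of $u$ to $[t-r,t+r]$, so $\Op(c)$ acts on all smooth functions. From now on $\chi\in C_c^\infty(\R)$ equals $1$ near $0$, and for $a\in\A^\mu$ we write $\chi a$ for the amplitude $\chi(t-t')a(t,\sigma,\tau)$. The next two lemmas pass from amplitudes to holomorphic symbols and back.

\begin{lemma}\label{Reduction}
Let $c\in\A^\mu_\pcl(\R^2)$ be an amplitude. Then $\Op(c)=\op(a)$ for a holomorphic $a\in\A^\mu_\pcl$ with $\sym(a)=\sym(c)$. If $c$ is classical and $\sym(c)=0$, then $\Op(c)\in\E^{\mu-1}_\cl$.
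\end{lemma}
\begin{proof}
The function
$$
\hat c(t,\xi,\sigma,\tau)=\int e^{-iv\xi}c(t,t+v,\sigma,\tau)\,dv
$$
is entire in $\xi$ with values in $\A^\mu$. It decreases rapidly in horizontal strips, since $v$ ranges over a compact interval. Inserting the Fourier inversion formula for $u$ gives $\Op(c)=\op(a)$ with
\begin{equation}\label{LeftSymbol}
a(t,\sigma,\tau)=\frac1{2\pi}\int\hat c(t,\rho-\sigma,\rho,\tau)\,d\rho
=\frac1{2\pi}\int\hat c(t,\xi,\sigma+\xi,\tau)\,d\xi.
\end{equation}
By (Z1) the last integral converges absolutely in $\A^\mu$. Apply Taylor's formula at $\sigma$ to the third argument. Again by (Z1), the remainder of order $N$ is integrable in $\A^{\mu-N\ell_1}$, whence
$$
a-\sum_{k<N}\frac1{k!}\,\partial_\sigma^kD_{t'}^kc\big|_{t'=t}\in\A^{\mu-N\ell_1}.
$$
So $a$ is classical if $c$ is, and $\sym(a)=\sym(c)$. The first integral in \eqref{LeftSymbol} is entire in $\sigma$. Its value at $\sigma+i\beta$ is \eqref{LeftSymbol} for the amplitude $e^{\beta(t-t')}c$, and these amplitudes form a bounded set when $\beta$ is bounded. Hence $a$ is holomorphic.

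If $\sym(c)=0$, then $a\in\A_\cl^{\mu-1}$, and $\op(a)=\Op(\chi a)$ whenever $\chi=1$ on $[-r,r]$.
\end{proof}

Call an operator on $\R\times Z$ \emph{negligible} if its kernel is smooth and all its derivatives are $O(\langle e^t\rangle^{-K}e^{-K|t-t'|})$ for every $K$.

\begin{lemma}\label{Negligible}
If $a\in\A^\mu$ is holomorphic, then $\op(a)-\Op(\chi a)$ is negligible. So is every element of $\bigcap_N\E^{-N}$.
\end{lemma}
\begin{proof}
Put $v=t-t'$. Integrating by parts $N$ times in $\sigma$, with $N$ large, and applying Cauchy's theorem, we find that the difference has the kernel
$$
\frac{1-\chi(v)}{2\pi}\Bigl(\frac iv\Bigr)^N\int_{\operatorname{Im}\sigma=\beta}e^{iv\sigma}(\partial_\sigma^Na)(t,\sigma,e^t)\,d\sigma
$$
for any $\beta\in\R$. Take $\beta=\pm K$ with the sign of $v$, so that $|e^{iv\sigma}|=e^{-K|v|}$. In the variables $(t,v)$, a derivative in $t$ replaces $a$ by $(\partial_t+\tau\partial_\tau)a$, which has the same order, and a derivative in $v$ costs at most a factor $\langle\sigma\rangle$. Since $\partial_\sigma^Na$ has order $\mu-N\ell_1$ and $N$ is arbitrary, (Z3) gives the required bounds.

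An element of $\bigcap_N\E^{-N}$ has the kernel $\frac1{2\pi}\int e^{iv\sigma}c(t,t',\sigma,e^t)\,d\sigma$ with amplitudes $c$ of arbitrarily low order. Here $v$ is bounded on the support, and (Z3) applies directly.
\end{proof}

\begin{lemma}\label{Blocks}
Every $E=\Op(c)\in\E^\mu_\pcl$ belongs to $L^{\mu;\ell_1}_\pcl(\R\times Z)$, and $\sym_\psi(E)=\sym(c)|_{\tau=0}$. If $c$ has radius $r$ and $m=\max\{\mu,0\}/\ell_1$, then
\begin{equation}\label{BlockEstimate}
\|Eu\|_{H^s([k,k+1]\times Z)}\leq C_s\,e^{k\mu/\ell_3}\,\|u\|_{H^{s+m}([k-r-1,k+r+2]\times Z)}
\end{equation}
for all $s\geq0$ and $k\in\N_0$.
\end{lemma}
\begin{proof}
Write $E=\op(a)$ and localize on $Z$. The parts of $a$ off the diagonal of $Z\times Z$ give smooth kernels whose derivatives are $O(\langle e^t\rangle^{-K})$ for all $K$. Over a chart of $Z$, with $y=(t,z)$ and $\eta=(\sigma,\zeta)$, the full symbol of $E$ is $p(y,\eta)=a(y,\eta,e^t)$. Since $\partial_t$ acts as $\partial_t+\tau\partial_\tau$, the estimates \eqref{Estimates} give
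\begin{equation}\label{FullSymbol}
|\partial_y^\alpha\partial_\eta^\nu p(y,\eta)|\leq C\bigl(\langle\eta\rangle^{1/\ell_1}+e^{t/\ell_3}\bigr)^{\mu-\ell_1|\nu|}.
\end{equation}
For bounded $t$ these are the estimates defining $L^{\mu;\ell_1}$. In the classical case, Taylor's formula at $\tau=0$ expands each $a_{(\mu-j)}(y,\eta,e^t)$ into the terms $e^{nt}\partial_\tau^na_{(\mu-j)}(y,\eta,0)/n!$, which are homogeneous in $\eta$ of weighted degree $\mu-j-n\ell_3$. This proves the first assertion.

For $t\geq-1$ the right side of \eqref{FullSymbol} is at most $Ce^{t\mu/\ell_3}\langle\eta\rangle^{m-|\nu|}$. Localize $e^{-k\mu/\ell_3}E$ near $[k,k+1]\times Z$ and translate by $-k$. The resulting operators form a bounded set of usual order $m$, which proves \eqref{BlockEstimate}.
\end{proof}

\subsection{Adjoints and products}

\begin{theorem}\label{CylinderAlgebra}
Let $E_j=\Op(c_j)\in\E^{\mu_j}_\pcl$ for $j=1,2$, and let $\beta\in\R$. Then
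$$
x^{-\beta}E_1x^\beta\in\E^{\mu_1}_\pcl,\qquad E_1^*\in\E^{\mu_1}_\pcl,\qquad E_1E_2\in\E^{\mu_1+\mu_2}_\pcl.
$$
These operators have amplitudes with principal symbols $\sym(c_1)$, $\sym(c_1)^*$, and $\sym(c_1)\sym(c_2)$, respectively.
\end{theorem}
\begin{proof}
The first operator has the amplitude $e^{\beta(t'-t)}c_1$. Taking the adjoint of the kernel shows that $E_1^*=\Op(c_1^\dagger)$ with
\begin{equation}\label{AdjointFormula}
c_1^\dagger(t,t',\sigma,\tau)=c_1(t',t,\sigma,e^{t'-t}\tau)^*,
\end{equation}
because $e^{t'-t}\tau=e^{t'}$ when $\tau=e^t$. As $t'-t$ is bounded on the support, $c_1^\dagger$ is an amplitude by (Z2) and (Z4).

By Lemma~\ref{Reduction} we can now write $E_1=\op(a)$ and $E_2^*=\op(b)$, where $\sym(a)=\sym(c_1)$ and $\sym(b)=\sym(c_2)^*$. For $u\in C_c^\infty(\R\times Z)$, Plancherel's theorem gives
$$
\widehat{E_2u}(\sigma)=\int e^{-it'\sigma}b(t',\sigma,e^{t'})^*u(t')\,dt',
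$$
and therefore
$$
E_1E_2u(t)=\frac1{2\pi}\iint e^{i(t-t')\sigma}a(t,\sigma,e^t)\,b(t',\sigma,e^{t'})^*u(t')\,dt'\,d\sigma.
$$
The left side depends only on the restriction of $u$ to $[t-r,t+r]$, where $r$ is the sum of the two radii. If $\chi=1$ on $[-r,r]$, we may thus replace $u(t')$ by $\chi(t-t')u(t')$. Hence $E_1E_2=\Op(c)$ with
\begin{equation}\label{ProductFormula}
c(t,t',\sigma,\tau)=\chi(t-t')\,a(t,\sigma,\tau)\,b(t',\sigma,e^{t'-t}\tau)^*,
\end{equation}
which is an amplitude by (Z2) and (Z4). Setting $t'=t$ in these formulas gives the principal symbols.
\end{proof}

\subsection{Parametrices on the cylinder}

We say that a principal symbol is \emph{uniformly invertible} for $t$ in an interval if it is invertible on the hemisphere bundle, with an inverse that is bounded uniformly for these $t$.

\begin{theorem}\label{CylinderParametrix}
Let $E=\Op(c)\in\E^\mu_\cl$ with $\sym(c)$ uniformly invertible for $t\in\R$. Then there is $B\in\E^{-\mu}_\cl$ such that $BE-I$ is negligible.
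\end{theorem}
\begin{proof}
By the Leibniz rule, all derivatives of $\sym(c)^{-1}$ are uniformly bounded on the hemisphere bundle. Fix $\chi$ and put $S_0=I=\Op(\chi)$. Given $S_j=\Op(s_j)\in\E^{-j}_\cl$, use (Z5) to choose $b_j\in\A^{-\mu-j}_\cl$ with $\sym(b_j)=\sym(s_j)\sym(c)^{-1}$. Then
$$
S_{j+1}=S_j-\Op(\chi b_j)E
$$
belongs to $\E^{-j-1}_\cl$ by Theorem~\ref{CylinderAlgebra} and Lemma~\ref{Reduction}. Let $b$ be an asymptotic sum of the $b_j$, and put $B=\Op(\chi b)$. For every $N$,
$$
I-BE=S_N-\Op\Bigl(\chi\Bigl(b-\sum_{j<N}b_j\Bigr)\Bigr)E\in\E^{-N},
$$
and Lemma~\ref{Negligible} applies.
\end{proof}


\section{The calculus on the manifold}

\subsection{Operators with Schwartz kernels}

An operator on $M$ is \emph{residual} if its kernel lies in $\Sch(M\times M)$. By the kernel theorem and Sobolev embedding, this is the same as mapping every $x^\alpha H^s_b(M)$ continuously to every $x^{\alpha'}H_b^{s'}(M)$. Residual operators are closed under adjoints, map $\Sch'(M)$ to $\Sch(M)$, and are compact on $L^2_b(M)$. We write $A\equiv B$ if $A-B$ is residual.

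\begin{lemma}\label{Residual}
\begin{enumerate}[(a)]
\item If $G$ is residual and $Q:\Sch(M)\to\Sch(M)$ is any continuous operator, then $QG$ is residual.
\item If $G$ is negligible or belongs to $\Psi^{-\infty}_G(\R_+\times Z)$, then $\theta G\theta'$ is residual for all cut-offs $\theta,\theta'$.
\item A residual operator with kernel supported in $\{t,t'>0\}$ belongs to the class $\Psi^{-\infty}_G(\R_+\times Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), view the kernel of $G$ as a Schwartz function of the second variable with values in $\Sch(M)$, and apply $Q$ to its values. For negligible $G$, (b) follows from $t+|t-t'|\geq\max\{t,t'\}$. In the other case, $\theta'$ maps $x^\alpha H^s_b(M)$ to $x^\beta H^s_b(\R_+\times Z)$ for every $\beta\geq\alpha$. Take $\beta=\max\{\alpha,\alpha'\}$ and apply \eqref{ModelResidual} to land in $x^{\alpha'}H_b^{s'}$. In (c) the kernel decreases rapidly at both ends of the cylinder, so \eqref{ModelResidual} holds for all weights.
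\end{proof}

\subsection{The operator classes and their structure}

The following is the class $\Psi^{\mu;\vec\ell}_\pcl(M)$ of \cite{Krainer}. We drop $\vec\ell$ and $M$ from the notation.

\begin{definition}\label{Class}
A continuous operator $A:\Sch(M)\to\Sch(M)$ belongs to $\Psi^\mu_\pcl$ if there is $T>0$ such that, for all $\phi,\psi\in C_c^\infty(M)$,
\begin{enumerate}[(i)]
\item $\phi A(1-\psi)$ and $(1-\psi)A\phi$ are residual if $\psi=1$ near $\supp\phi$;
\item $\phi A\psi\in L^{\mu;\ell_1}_\pcl(M)$;
\item $(1-\phi)A(1-\psi)\in\Psi^{\mu;\vec\ell}_\pcl(\R_+\times Z)$ if $1-\phi$ and $1-\psi$ are supported in $\{t>T\}$.
\end{enumerate}
\end{definition}

By (ii), a classical $A$ has an ordinary principal symbol $\sym_\psi(A)$. By (iii) and Lemma~\ref{Residual}(b), there are a holomorphic $a\in\A^\mu_\pcl$ and a cut-off $\theta$ with
$$
\theta A\theta\equiv\theta\op(a)\theta.
$$
We call any such $a$ a \emph{symbol at infinity} of $A$, and $\sym(a)$, for large $t$, an \emph{extended principal symbol}.\footnote{It need not be unique: $\theta(t)e^{-t}\tau$ and $\theta(t)$ define the same operator, but have different principal parts as symbols of order $\ell_3$. We only ever need one suitable choice.} For $A\in x^\gamma\Psi^\mu_\cl$, both principal symbols are by definition those of $x^{-\gamma}A$.

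An operator $A_0\in L^{\mu;\ell_1}_\pcl(M)$ is \emph{modeled on} $E\in\E^\mu_\pcl$ if it is properly supported and there is $T$, larger than the radius of $E$, such that
$$
A_0u=Eu\ \text{ on }\{t\geq T\}\quad\text{for all }u\in C^\infty(M).
$$

\begin{proposition}\label{Structure}
An operator $A$ belongs to $\Psi^\mu_\pcl$ if and only if $A\equiv A_0$ for some $A_0$ that is modeled on an element $E$ of $\E^\mu_\pcl$. If $a$ is a symbol at infinity of $A$, one can take $E=\Op(\chi a)$. Conversely, if $E=\Op(c)$, then $\sym(c)$ is an extended principal symbol of $A$.
\end{proposition}
\begin{proof}
Let $A\in\Psi^\mu_\pcl$ and $\theta A\theta\equiv\theta\op(a)\theta$. Put $\phi=1-\theta\in C_c^\infty(M)$, and choose $\psi\in C_c^\infty(M)$ equal to $1$ near $\supp\phi$. By (i) and Lemmas~\ref{Negligible} and~\ref{Residual},
$$
A=\phi A+\theta A\phi+\theta A\theta\equiv\phi A\psi+\theta\psi A\phi+\theta\Op(\chi a)\theta.
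$$
The first two terms on the right have compactly supported kernels. By (ii) and Lemma~\ref{Blocks}, the right side is modeled on $\Op(\chi a)$.

Conversely, residual operators belong to $\Psi^\mu_\pcl$ by Lemma~\ref{Residual}(c). Let $A_0$ be modeled on $\Op(c)$. It is continuous on $\Sch(M)$ by \eqref{BlockEstimate}, and (ii) is clear. The operators in (i) have smooth, compactly supported kernels. For large $T$ the operator in (iii) has the amplitude $(1-\phi(t,\cdot))\,c\,(1-\psi(t',\cdot))$, so it equals $\op(a')$ with a holomorphic $a'$ by Lemma~\ref{Reduction}. The same lemma, applied to $c$, gives a symbol at infinity with principal part $\sym(c)$.
\end{proof}

\begin{theorem}\label{Algebra}
Let $A_j\in x^{\gamma_j}\Psi^{\mu_j}_\pcl$ for $j=1,2$, and let $\beta\in\R$. Then
$$
x^{-\beta}A_1x^\beta,\ A_1^*\in x^{\gamma_1}\Psi^{\mu_1}_\pcl,\qquad A_1A_2\in x^{\gamma_1+\gamma_2}\Psi^{\mu_1+\mu_2}_\pcl.
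$$
Their ordinary and extended principal symbols are those of $A_1$, their adjoints, and the products of those of $A_1$ and $A_2$, respectively. The residual operators form an ideal.
\end{theorem}
\begin{proof}
Suppose that $A_j$ is modeled on $E_j$. Then the three operators are modeled on $x^{-\beta}E_1x^\beta$, $E_1^*$, and $E_1E_2$. For the adjoint, note that the kernel of $A_1$ has compact support in $\{t\leq T\}\times M$, so it agrees with that of $E_1$ as soon as either variable is large. If $G$ is residual, then so are $x^{-\beta}Gx^\beta$, $A_1G$, and $GA_1=(A_1^*G^*)^*$, by Lemma~\ref{Residual}(a). Theorem~\ref{CylinderAlgebra} and Proposition~\ref{Structure} now give the result for $\gamma_j=0$. The general case follows by using conjugation to move powers of $x$ to the left.
\end{proof}

In particular, all these operators extend to $\Sch'(M)$ by duality, and identities between them on $\Sch(M)$ remain true on $\Sch'(M)$.

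\subsection{Full ellipticity and inversion}

\begin{definition}
An operator $A\in x^\gamma\Psi^\mu_\cl$ is \emph{fully elliptic} if $\sym_\psi(A)$ is invertible on $T^*M\setminus0$ and $A$ has an extended principal symbol that is uniformly invertible for $t\geq T$, for some $T$.
\end{definition}

\begin{theorem}\label{Parametrix}
If $A\in x^\gamma\Psi^\mu_\cl$ is fully elliptic, then there is $P_0\in x^{-\gamma}\Psi^{-\mu}_\cl$ such that $P_0A-I$ and $AP_0-I$ are residual.
\end{theorem}
\begin{proof}
By Theorem~\ref{Algebra} we may assume $\gamma=0$. By Proposition~\ref{Structure} we may assume that $A$ is modeled on $E=\Op(\chi a)$, with $\sym(a)$ uniformly invertible for $t\geq T$. Choose a smooth $f:\R\to[T,\infty)$ that is constant for $t\leq T$ and equals $t$ for $t\geq T+1$. Replacing $a(t,\sigma,\tau)$ by $a(f(t),\sigma,\tau)$ does not change $Eu(t)$ for large $t$, and it makes $\sym(a)$ uniformly invertible on all of $\R$.

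Let $B$ be given by Theorem~\ref{CylinderParametrix}, and let $Q\in L^{-\mu;\ell_1}_\cl(M)$ be an ordinary properly supported parametrix of $A$. For a cut-off $\theta$ supported sufficiently far out,
$$
P_0=(1-\theta)Q+\theta B
$$
is modeled on $B$, so it belongs to $\Psi^{-\mu}_\cl$, and
$$
P_0A-I=(1-\theta)(QA-I)+\theta(BE-I).
$$
The first term has a smooth, compactly supported kernel. The second equals $\theta(BE-I)\theta'$ for a cut-off $\theta'$, so it is residual by Lemma~\ref{Residual}(b). Thus $P_0A\equiv I$.

The operator $A^*$ is fully elliptic too. The adjoint $P_1$ of a left parametrix for $A^*$ satisfies $AP_1\equiv I$. Hence $P_0\equiv P_0AP_1\equiv P_1$, and $AP_0\equiv I$.
\end{proof}

\begin{proposition}\label{Inverse}
Let $A\in x^\gamma\Psi^\mu_\cl$ be fully elliptic. The null spaces of $A$ and $A^*$ in $\Sch'(M)$ are finite-dimensional subspaces of $\Sch(M)$. Let $\pi$ and $\tilde\pi$ be the $L^2_b$-orthogonal projections onto them, which are residual. Then there is $P\in x^{-\gamma}\Psi^{-\mu}_\cl$ with
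\begin{equation}\label{Penrose}
PA=I-\pi,\qquad AP=I-\tilde\pi,\qquad\pi P=0,\qquad P\tilde\pi=0.
\end{equation}
Moreover,
\begin{equation}\label{Squares}
(\pi+A^*A)^{-1}=\pi+PP^*,\qquad(\tilde\pi+AA^*)^{-1}=\tilde\pi+P^*P.
\end{equation}
\end{proposition}
\begin{proof}
Write $\Sch=\Sch(M)$, and let $P_0A=I-G_1$ and $AP_0=I-G_2$ as in Theorem~\ref{Parametrix}. Then $\ker A\subset\ker(I-G_1)$ and $\ker A^*\subset W:=\ker(I-G_2^*)$. These spaces lie in $\Sch$ and have finite dimension, since residual operators map $\Sch'$ to $\Sch$ and are compact on $L^2_b$.

If $f\in\Sch\cap W^\perp$, the Fredholm alternative gives $v\in L^2_b$ with $f=(I-G_2)v$. Then $v=f+G_2v\in\Sch$ and $f=AP_0v$. So $A\Sch$ contains $\Sch\cap W^\perp$, and it is therefore the orthogonal complement in $\Sch$ of a subspace of $W$. That subspace consists of the elements of $W$ orthogonal to $A\Sch$, so it is $\ker A^*$. Consequently
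$$
A:\Sch\cap(\ker A)^\perp\to\Sch\cap(\ker A^*)^\perp
$$
is a continuous bijection of Fr\'echet spaces. Extend its inverse by zero on $\ker A^*$. By the open mapping theorem this gives a continuous operator $P$ on $\Sch$, and it satisfies \eqref{Penrose}. Now
$$
P=P(AP_0+G_2)=P_0-\pi P_0+PG_2\equiv P_0
$$
by Lemma~\ref{Residual}(a), so $P\in x^{-\gamma}\Psi^{-\mu}_\cl$.

Finally, \eqref{Penrose} gives $A^*APP^*=A^*(I-\tilde\pi)P^*=(PA)^*=I-\pi$. Together with $A\pi=0$ and $\pi P=0$ this yields $(\pi+A^*A)(\pi+PP^*)=I$, and taking adjoints reverses the factors. The second formula in \eqref{Squares} is the first one for the pair $A^*,P^*$.
\end{proof}

\subsection{The Sobolev scale and the Fredholm theorem}

\begin{proposition}\label{Bounded}
Every $A\in\Psi^\mu$ is bounded on $L^2_b(M)$ if $\mu\leq0$, and compact if $\mu<0$.
\end{proposition}
\begin{proof}
We may assume that $A$ is modeled on an element of $\E^\mu$. Square \eqref{BlockEstimate} with $s=m=0$ and sum. The intervals on the right have bounded overlap, so
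$$
\|Au\|_{L^2(\{t\geq k\})}\leq Ce^{k\mu/\ell_3}\|u\|_{L^2_b}
$$
for all large $k$. The map $u\mapsto(Au)|_{\{t\leq k\}}$ is bounded by the ordinary calculus, and compact if $\mu<0$. In the latter case, letting $k\to\infty$ exhibits $A$ as a norm limit of compact operators.
\end{proof}

\begin{proposition}\label{Orders}
For every $s\in\R$ there is an invertible $R_s\in\Psi^s_\cl$ with inverse in $\Psi^{-s}_\cl$.
\end{proposition}
\begin{proof}
Choose $a\in\A^{s/2}_\cl$ with
$$
\sym(a)=\bigl(|\zeta|^{2\ell_3}+|\sigma|^{2\ell_3}+\tau^{2\ell_1}\bigr)^{s/(4\ell_1\ell_3)},
$$
and a properly supported $Q\in L^{s/2;\ell_1}_\cl(M)$ with positive principal symbol. For a cut-off $\theta$ supported far out, $A=(1-\theta)Q+\theta\Op(\chi a)$ lies in $\Psi^{s/2}_\cl$. Both of its principal symbols are positive, and it is fully elliptic. By \eqref{Squares} we can take $R_s=\pi+A^*A$.
\end{proof}

\begin{definition}
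Let $\Sob^s=\Sob^{s;\vec\ell}(M)=\{u\in\Sch'(M):R_su\in L^2_b(M)\}$. For $\alpha\in\R$, give $x^\alpha\Sob^s$ the norm that makes $\Lambda_{s,\alpha}=R_sx^{-\alpha}$ an isometry onto $L^2_b(M)$.
\end{definition}

If $R\in\Psi^s$ is any operator with an inverse in $\Psi^{-s}$, then $RR_s^{-1}$ and its inverse lie in $\Psi^0$. By Proposition~\ref{Bounded}, $R$ defines the same space as $R_s$. So these are the spaces of \cite{Krainer}, and $\Sob^0=L^2_b(M)$. Each $x^\alpha\Sob^s$ contains $\Sch(M)$ densely, because $\Lambda_{s,\alpha}$ is bijective on $\Sch(M)$.

\begin{theorem}\label{Sobolev}
Let $s,\alpha\in\R$.
\begin{enumerate}[(a)]
\item Every $A\in x^\gamma\Psi^\mu$ is bounded from $x^\alpha\Sob^s$ to $x^{\alpha+\gamma}\Sob^{s-\mu}$.
\item If $s'\leq s$ and $\alpha'\geq\alpha$, then $x^\alpha\Sob^s$ embeds continuously in $x^{\alpha'}\Sob^{s'}$, and compactly if $s'<s$.
\item The $L^2_b$-pairing puts $x^\alpha\Sob^s$ and $x^{-\alpha}\Sob^{-s}$ in perfect duality.
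\item $H^{s/\ell_1}_{\textup{comp}}(M)\subset\Sob^s\subset H^{s/\ell_1}_{\textup{loc}}(M)$. The intersection of the spaces $\Sob^s$ is $\Sch(M)$, and their union is $\Sch'(M)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $\beta\geq0$, multiplication by $x^{-\beta}$ belongs to $\Psi^0$, being modeled on $\Op(\chi\,\theta(t)e^{-\beta t})$. Hence (a) and (b) follow from Proposition~\ref{Bounded}, applied to
$$
\Lambda_{s-\mu,\alpha+\gamma}A\Lambda_{s,\alpha}^{-1}\in\Psi^0
\quad\text{and}\quad
\Lambda_{s',\alpha'}\Lambda_{s,\alpha}^{-1}=R_{s'}x^{\alpha-\alpha'}R_s^{-1}\in\Psi^{s'-s}.
$$
For (c), write $\langle u,v\rangle=\langle\Lambda_{s,\alpha}u,(\Lambda_{s,\alpha}^{-1})^*v\rangle$. By (a), $(\Lambda_{s,\alpha}^{-1})^*$ is an isomorphism from $x^{-\alpha}\Sob^{-s}$ onto $L^2_b(M)$.

The inclusions in (d) hold because $R_s^{\pm1}$ is, up to a residual operator, properly supported and of usual order $\pm s/\ell_1$. Each operator $x^jD$ in \eqref{Seminorms} belongs to some $\Psi^\mu$, since on the end it has a symbol that is polynomial in $(\zeta,\sigma,\tau)$. By (a), every seminorm of $\Sch(M)$ is therefore bounded by the norm of some $\Sob^s$. This identifies the intersection. It also shows that every element of $\Sch'(M)$ is continuous for one of these norms, and so lies in some $\Sob^{-s}$ by (c).
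\end{proof}

\begin{theorem}\label{Fredholm}
Let $A\in x^\gamma\Psi^\mu_\cl$ be fully elliptic, and let $s,\alpha\in\R$.
\begin{enumerate}[(a)]
\item $A:x^\alpha\Sob^s\to x^{\alpha+\gamma}\Sob^{s-\mu}$ is a Fredholm operator.
\item If $u\in\Sch'(M)$ and $Au\in x^\alpha\Sob^s$, then $u\in x^{\alpha-\gamma}\Sob^{s+\mu}$.
\item The null spaces of $A$ and $A^*$ lie in $\Sch(M)$ and do not depend on $s$ or $\alpha$. There are topological direct sums
\begin{align*}
x^\alpha\Sob^s&=\ker A\oplus A^*\bigl(x^{\alpha-\gamma}\Sob^{s+\mu}\bigr),\\
x^{\alpha+\gamma}\Sob^{s-\mu}&=\ker A^*\oplus A\bigl(x^\alpha\Sob^s\bigr).
\end{align*}
\item With the residual projections $\pi,\tilde\pi$ of Proposition~\ref{Inverse}, the Moore--Penrose inverse
$$
P=(\pi+A^*A)^{-1}A^*=A^*(\tilde\pi+AA^*)^{-1}
$$
belongs to $x^{-\gamma}\Psi^{-\mu}_\cl$. The operators $PA=I-\pi$ and $AP=I-\tilde\pi$ are formally selfadjoint elements of $\Psi^0_\cl$, and they are the projections onto the second summands in \textup{(c)}.
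\end{enumerate}
\end{theorem}
\begin{proof}
Take $P$ from Proposition~\ref{Inverse}. By Theorem~\ref{Sobolev}(a) it is bounded from $x^{\alpha+\gamma}\Sob^{s-\mu}$ to $x^\alpha\Sob^s$, and by \eqref{Penrose} it inverts $A$ up to operators of finite rank. This proves (a), and (b) follows from $u=PAu+\pi u$.

The assertion about null spaces is part of Proposition~\ref{Inverse}. The projections $\pi$ and $\tilde\pi$ are bounded on every space of the scale. Since $I-\tilde\pi=AP$ and $\tilde\pi A=0$, we have $\ran A=\ker\tilde\pi$ in $x^{\alpha+\gamma}\Sob^{s-\mu}$. Since $I-\pi=A^*P^*$ and $\pi A^*=0$, we have $\ran A^*=\ker\pi$ in $x^\alpha\Sob^s$. This proves (c) and the last sentence of (d). Finally, \eqref{Penrose} and \eqref{Squares} give
$$
(\pi+A^*A)^{-1}A^*=P(AP)^*=P,\qquad A^*(\tilde\pi+AA^*)^{-1}=(PA)^*P=P.
$$
\end{proof}


\end{document}
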